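\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\st}{\operatorname{st}}
\newcommand{\rt}{\operatorname{rt}}

\title{Breaking the $3n$ Barrier for Sorting and Routing on the Mesh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1986, Schnorr and Shamir showed how to sort an $n\times n$ mesh of processors, each holding one key, in $3n+o(n)$ steps. They also proved that the constant $3$ is optimal when the output must appear in snake-like row-major order. This left open whether some other output order permits faster sorting. The best lower bound valid for every order is about $2.27n$, but all algorithms faster than $3n$ have needed extra storage in the processors. Even for the easier task of routing a permutation that is known in advance by parallel swaps, the constant $3$ has not been improved.

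We show that $3n$ is not optimal for either problem. For all large $n$ we construct a deterministic sorting network on the $n\times n$ mesh with depth at most $2.995n$. It follows that the routing number of the mesh is at most $2.995n$. Our network spreads entire columns across the mesh and lets each column sort itself whenever it is not being moved. The keys near the four corners are spread only approximately, and the resulting errors are absorbed by an output order shaped like a brick wall. The analysis rests on a potential function for odd--even transposition sort that is linear in the input, so the progress made by separate columns survives when they are mixed together.
\end{abstract}

\section{Introduction}\label{sec:intro}

The two-dimensional mesh is one of the basic models of parallel computation. In its most economical version, each of $n^2$ processors holds exactly one key, and in one step a processor may compare or exchange its key with that of a single neighbor. Sorting in this model has been studied since Thompson and Kung~\cite{TK77} showed that $O(n)$ steps suffice. The model has recently returned to prominence in quantum computing, where qubits on a square lattice are rearranged by parallel swaps and a site cannot hold a second qubit~\cite{Chu26,LXD26}.

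The fastest known algorithms make three passes over the mesh, each taking about $n$ steps. The first pass spreads the keys horizontally, so that every column receives a representative sample of the input. The second sorts the columns, which brings every key close to its final row. The third sorts the rows. This is the outline of the $3n+o(n)$ algorithm of Schnorr and Shamir~\cite{SS86}. The same outline routes any given permutation in $3n$ steps~\cite{AB90,ACG94}.

Schnorr and Shamir~\cite{SS86} and Kunde~\cite{Kun87} proved a matching lower bound of $3n-o(n)$ for sorting. However, that bound depends on the \emph{indexing}, the order in which the sorted keys are to be laid out, and it is proved for row-major indexings. Is $3n$ a limit of the mesh itself, or only of these indexings? Han and Igarashi~\cite{HI89} took up this question and proved a lower bound of about $2.22n$ for every indexing, which Han, Igarashi and Truszczynski~\cite{HIT92} raised to about $2.27n$. To our knowledge no indexing has been shown to admit a constant below $3$. Indeed, $3n+o(n)$ has been quoted as the optimal depth over all indexings~\cite{BRS}.

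In this work we answer the question: \emph{with a suitable indexing, the mesh can be sorted in $(3-\Omega(1))n$ steps, with no extra storage}. The algorithm is a sorting network, so its operations do not depend on the input. As a consequence, three-pass routing is not asymptotically optimal either.

\subsection{Summary of results and techniques}\label{sec:summary}

Write $M_n$ for the $n\times n$ mesh. Its \emph{sorting number} $\st(M_n)$ is the least depth of a sorting network that uses only edges of the mesh, minimized over all indexings. Its \emph{routing number} $\rt(M_n)$ is the least number of rounds of disjoint swaps that suffices to realize every permutation. Table~\ref{tab:bounds} compares our results with earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Problem} & \textbf{Lower bound} & \textbf{Previous upper bound} & \textbf{This work}\\
\hline
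Sorting, snake-like row-major & $3$ \cite{SS86,Kun87} & $3$ \cite{SS86} & ---\\
\hline
Sorting, best indexing & $2.27$ \cite{HIT92} & $3$ \cite{SS86} & $2.995$\\
\hline
Routing by swaps & $2$ (diameter) & $3$ \cite{AB90,ACG94} & $2.995$\\
\hline
\end{tabular}
\caption{Coefficients of $n$ for the $n\times n$ mesh with one key per processor.}
\label{tab:bounds}
\end{table}

\begin{theorem}\label{thm:main}
For all sufficiently large $n$:
\begin{enumerate}
\item $\st(M_n)\le 2.995\,n$;
\item $\rt(M_n)\le 2.995\,n$;
\item for every $d\ge2$, the $d$-dimensional mesh of side $n$ has routing number at most $(2d-1.005)\,n$.
\end{enumerate}
\end{theorem}

The classical bound in part~3 is $(2d-1)n$. Our aim is to show that the constant $3$ can be beaten. We do not determine the optimal constant, and the improvement is only asymptotic.

Three obstacles stand in the way of shortening a three-pass algorithm. We describe them together with our remedies, which involve a small constant $c>0$.

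\begin{enumerate}
\item \textbf{Sorting a column takes $n$ steps.} The first two passes must therefore overlap. We carry out the first pass by swapping \emph{entire columns}. A typical column takes part in only about $n/2$ swaps, and we let it perform steps of odd--even transposition sort while it is idle. This may seem useless, since the column will later be mixed with columns whose contents are unrelated. But the remaining sorting time is controlled by a potential that is linear in the input (Lemma~\ref{lem:potential}). The mixture therefore inherits the average progress of its parts, except near the top and the bottom.

\item \textbf{A key from a corner may be sent along three sides of the mesh.} Such a key has no idle time at all. We stop spreading the top and bottom $cn$ rows $cn$ steps early, and use the time saved to sort them vertically. The columns then become sorted $(c-2c^2)n$ steps ahead of schedule. They are no longer perfect samples of the input, but the error comes only from the four corners, so it is quadratic in $c$.

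\item \textbf{Errors of linear size cannot be repaired locally.} We divide the mesh into \emph{bricks}, half as wide as the mesh and several times as tall as the error. In about $n/2$ steps all the remaining uncertainty is carried to the vertical midline, where we decide exactly which brick each key belongs to. Sorting the bricks takes about $n/2$ further steps. With bricks of height about $c^{3/2}n$, the total overhead is $O(c^{3/2}n)$.
\end{enumerate}

For small $c$ the gain, which is linear in $c$, exceeds all the losses.

\subsection{Related work}\label{sec:related}

The closest works are \cite{SS86,HI89,HIT92}, discussed above.

\textbf{Sorting and routing on graphs.} Alon, Chung and Graham~\cite{ACG94} introduced the routing number. Banerjee, Richards and Shinkar~\cite{BRS} study the sorting number of general graphs, and we use their definition. In their overview of known results they give $\st(M_n)=3n+o(n)$, citing~\cite{SS86}. The lower bound cited there concerns a fixed indexing, and Theorem~\ref{thm:main} shows that it does not extend to the minimum over indexings.

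\textbf{Meshes with extra storage.} When a processor may hold several keys, $2n+o(n)$ steps suffice for sorting. This was shown with randomization by Kaklamanis and Krizanc~\cite{KK92}, deterministically by Kaufmann, Sibeyn and Suel~\cite{KSS94}, and for the row-major indexing by Sibeyn~\cite{Sib94}. These algorithms crowd keys into part of the mesh, which cannot be done with one key per processor.

\textbf{Techniques.} Sorting small blocks and then dealing out their contents evenly is the method of Leighton's columnsort~\cite{Lei85} and of~\cite{SS86}. As explained in~\cite{KSS94}, it is a deterministic counterpart of routing through random intermediate nodes~\cite{VB81}. The subroutines in Section~\ref{sec:subroutines} are those of Schnorr and Shamir, reproved in the form that we need. The recursion behind Lemma~\ref{lem:potential} is a deterministic version of the familiar height-function description of exclusion processes; see, for example,~\cite{Ros81}.

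\section{Definitions}\label{sec:defs}

\begin{dfn}
A \emph{step} on a graph is a matching, each edge of which is either a \emph{swap} or a \emph{comparator}. A swap exchanges the keys at its endpoints. A comparator puts the larger key at a designated endpoint and the smaller key at the other. A \emph{network} is a sequence of steps, and its \emph{depth} is the number of steps. An \emph{indexing} is a linear order on the vertices, which we also call \emph{sites}. A network \emph{sorts} if, on every input, the output is non-increasing along the indexing.
\end{dfn}

Swaps and comparators commute with non-decreasing maps of the keys. So the zero--one principle~\cite{Knu98} applies, and it suffices to consider inputs of zeros and ones. A set of sites is \emph{full} if it holds only ones, and \emph{empty} if it holds only zeros.

A sorting network also routes. Given a permutation, assign distinct keys according to the destinations, run the network, and record the exchanges that it makes. This realizes the permutation by swaps in the same depth, so $\rt(G)\le\st(G)$ for every graph $G$.

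Shearsort~\cite{SSS86} sorts a $p\times q$ mesh into snake-like order in $O((p+q)\log(p+q))$ steps. Following it by a fixed permutation gives the next fact.

\begin{fact}\label{fact:local}
A $p\times q$ mesh can be sorted into any prescribed indexing in $O((p+q)\log(p+q))$ steps.
\end{fact}

\begin{dfn}
Let $m=8000\lceil n^{1/3}\rceil$ and $\delta=1/m$. Divide $[n]=\{1,\dots,n\}$ into the intervals
\[
I_i=\{\lfloor (i-1)n/m\rfloor+1,\dots,\lfloor in/m\rfloor\},\qquad 1\le i\le m .
\]
The columns indexed by $I_i$ form a \emph{stripe}, and the rows indexed by $I_i$ form a \emph{tier}. Columns are numbered from the left and rows from the bottom. A \emph{cell} is the intersection of a stripe and a tier.

To \emph{column-balance} a rectangle is to sort it into row-major order. Afterwards the numbers of ones in its columns differ by at most $1$. \emph{Row-balancing} is defined symmetrically.
\end{dfn}

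By Fact~\ref{fact:local}, all cells can be balanced in $o(n)$ steps. We will often use the estimates $m/n=O(\delta^2)$ and $m^2/n=O(\delta)$.

\begin{dfn}
Let $J$ be a union of $r$ consecutive intervals $I_i$. A \emph{spray} of $J$ is a permutation of $J$ that maps $\delta n/r+O(1)$ elements of $I_i$ into $I_j$, for all $I_i,I_j\subseteq J$.
\end{dfn}

Sprays exist. The matrix with entries $|I_i||I_j|/|J|$ has integer row and column sums, so by the integrality of flows its entries can be rounded up or down without changing those sums.

\begin{dfn}
Consider a zero--one word of length $\ell$ with $k$ ones. A \emph{cut} is an integer $s\in\{0,\dots,\ell\}$. Let $P(s)$ be the number of zeros in positions at most $s$, and let $Q(s)$ be the number of ones in positions greater than $s$. The \emph{disorder} at $s$ is
\[
D(s)=P(s)+Q(s).
\]
The cut is \emph{settled} if $P(s)=0$ or $Q(s)=0$. The word is \emph{$A$-bounded} if $D(s)\le A$ at every unsettled cut.
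\end{dfn}

Since $P(s)-Q(s)=s-k$, we have $D(s)=|s-k|$ at a settled cut and $D(s)\ge|s-k|+2$ at an unsettled one. Every word is $\ell$-bounded, and a word is sorted exactly when the cut $k$ is settled. \emph{Odd--even sort} is the network on a path that alternates between comparing all pairs $(s,s+1)$ with $s$ odd and all such pairs with $s$ even. It moves ones toward position~$1$.

\paragraph{Conventions.} Unless we speak explicitly of steps or of numbers of sites, we measure in units of $n$. Thus ``time $t$'' means $\lceil tn\rceil$ steps, and positions, heights, disorders and the number of ones in a row or column are all divided by $n$. Throughout,
\[
c=\frac1{64},\qquad h=\frac1{1000},
\]
so that $cm$, $hm$ and $m/2$ are integers. Implicit constants are absolute, and $n$ is large. To run a procedure for time $t+O(\delta)$ is to run it for time $t+C\delta$, with a sufficiently large constant $C$.

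\section{Upper Bound: Sorting the Columns Early}\label{sec:columns}

In this section we prove the following theorem. The \emph{height} of a column is its number of ones.

\begin{theorem}\label{thm:columns}
There is a network on $M_n$ that runs in time $2-c+2c^2+o(1)$ and leaves every column sorted, with its ones at the bottom. Let $\theta$ be the fraction of ones in the input, and write the final height of column $\lceil xn\rceil$ as $\theta+e(x)$. Then $\int_0^1e=0$, and for all $x\in(0,1]$,
\begin{equation}\label{eq:errors}
|e(x)|\le 2c^2+O(\delta),\qquad \left|\int_0^x e\right|\le \frac{c^3}{2}+O(\delta).
\end{equation}
\end{theorem}

We need two lemmas about paths. They are stated in unnormalized units, and their proofs are deferred to Section~\ref{sec:potential}.

\begin{lemma}\label{lem:potential}
After $t$ steps of odd--even sort, an $A$-bounded word with $k$ ones is $(A-t+1)$-bounded. In particular, the cut $s$ is settled if $t\ge A-|s-k|$, and the word is sorted if $t\ge A$.
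\end{lemma}

\begin{lemma}\label{lem:path}
For a permutation $\sigma$ of $[\ell]$, let
\[
U(s,k)=|\{p\le s:\sigma(p)>k\}|,\qquad V(s,k)=|\{p>s:\sigma(p)\le k\}| .
\]
Let $A\ge0$ be an integer such that $U+V\le A$ whenever both $U$ and $V$ are positive. Then $\sigma$ can be realized on a path by $A$ steps of swaps, in which the item starting at $p$ takes part in exactly $(U+V)(p,\sigma(p))$ swaps. In particular, every permutation can be realized in $\ell$ steps.
\end{lemma}

\subsection{Spraying Schedule}\label{sec:schedule}

Fix a spray $\rho$ of $[n]$. We name each column by its initial position $p$, and we would like to move it to position $\rho(p)$. Let the \emph{zones} $Z^-$ and $Z^+$ be the sets of positions in the first and the last $cm$ stripes.

Call column $p$ \emph{long} if $p$ lies in one zone and $\rho(p)$ lies in the other. Call it \emph{slow} if one of $p,\rho(p)$ lies in the first $2cm$ stripes and the other lies in the last $2cm$ stripes. Otherwise call it \emph{fast}. Every long column is slow.

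There will not be time to deliver the long columns exactly, so we define a second permutation $\sigma$. It agrees with $\rho$ on all columns that are not long. If $\Lambda$ is the set of long columns that start in one given zone, then $\sigma$ maps $\Lambda$ onto $\rho(\Lambda)$ in increasing order. Thus $\rho\sigma^{-1}$ maps each zone to itself, and it moves only the positions of long columns.

\begin{lemma}\label{lem:schedule}
The permutation $\sigma$ can be realized on a path by swaps in time $1-c+O(\delta)$, in such a way that each fast column is idle for total time at least $c-O(\delta)$.
\end{lemma}

\begin{proof}
We estimate the quantities $U$ and $V$ of Lemma~\ref{lem:path}, now in units of $n$. By left--right symmetry we may assume $s\le k$. Put $a=s$ and $b=1-k$, so that $a+b\le1$. Since $V-U=k-s$,
\[
U+V=2U+1-a-b .
\]
Long columns that start in $Z^+$ move to the left, so they never contribute to $U$.

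Suppose first that all of $Z^-$ lies at or before $s$, or that all of $Z^+$ lies after $k$. The long columns that start in $Z^-$ then contribute equally to $U$ under $\sigma$ and under $\rho$. As $\rho$ is a spray, $U=ab+O(\delta)$, and hence
\begin{equation}\label{eq:inversions}
U+V=1-(a+b-2ab)+O(\delta).
\end{equation}
For any $\gamma\le\frac12$,
\begin{equation}\label{eq:gamma}
\max\{a,b\}\ge\gamma\quad\Longrightarrow\quad a+b-2ab\ge\gamma .
\end{equation}
Indeed, if $a\ge b$ then $b\le\frac12$, and $a(1-2b)+b\ge\gamma(1-2b)+b\ge\gamma$. In the present case $\max\{a,b\}\ge c-O(1/n)$, so $U+V\le1-c+O(\delta)$.

In the remaining case only long columns contribute to $U$. Up to errors $O(\delta)$, the long columns starting in $Z^-$ have total width $c^2$. Those that start at or before $s$ have width $ca$, and those that end after $k$ have width $cb$. Since $\sigma$ preserves their order,
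\[
U=\max\{0,\;ca+cb-c^2+O(\delta)\}.
\]
If $U>0$, then $a+b\ge c-O(\delta)$, and
\[
U+V=1-c-(1-2c)(a+b-c)+O(\delta)\le1-c+O(\delta).
\]

Lemma~\ref{lem:path} now gives a schedule that takes time $1-c+O(\delta)$. We pad it, if necessary, so that it lasts for time at least $1-c$. If $p$ is fast, the pair $(p,\sigma(p))$ falls under the first case, with $\max\{a,b\}\ge2c-O(1/n)$. By \eqref{eq:inversions} and \eqref{eq:gamma}, column $p$ is being swapped for total time at most $1-2c+O(\delta)$.
\end{proof}

\subsection{Column Network}\label{sec:columnnetwork}

The bottom $cm$ tiers and the top $cm$ tiers are the two \emph{margins}. The other tiers form the \emph{middle}. Columns are read from bottom to top. The network has four phases.

\begin{description}
\item[Phase 1.] Column-balance every cell.

\item[Phase 2.] Run the schedule of Lemma~\ref{lem:schedule} in all rows at once, so that it swaps entire columns. In each step in which a fast column is not swapped, that column performs the next step of its own odd--even sort. Slow columns perform no comparisons.

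\item[Phase 3.] In every row of the middle, apply the permutation $\rho\sigma^{-1}$. At the same time, column-balance every cell of the margins, and then sort the part of each column that lies in each margin.

\item[Phase 4.] Column-balance every cell of the middle. Then run odd--even sort on every column for time $1-c+2c^2+O(\delta)$.
\end{description}

Every step of Phase~2 is a matching, because in that step each column uses only horizontal edges or only vertical edges. Phase~3 takes time $c+o(1)$, because the zones have width $c$ and the margins have height $c$. The total time is
\[
(1-c)+c+(1-c+2c^2)+o(1)=2-c+2c^2+o(1).
\]

\subsection{Proof of Theorem~\ref{thm:columns}}\label{sec:columnproof}

Let $W$ be the configuration obtained from the output of Phase~2 by performing only the horizontal moves of Phase~3 in the middle. Let $W'$ be the actual configuration just before the odd--even sort of Phase~4.

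Passing from $W$ to $W'$ preserves the number of ones in each cell of the middle, and in each intersection of a stripe with a margin. Every cell is column-balanced along the way, and sorting within a margin does not move ones between columns. We conclude the following.
\begin{quote}
$(\ast)$ Let $s$ be a boundary of a tier of the middle. In $W'$, the height of any column and its disorder at $s$ differ by $O(m/n)$ from the corresponding averages over its stripe in $W$.
\end{quote}
Here we have used the linearity of the disorder. Its average over a stripe depends only on how many ones the stripe has below $s$ and how many above $s$.

\paragraph{The columns become sorted.}
By Lemma~\ref{lem:potential}, it suffices to show that every column of $W'$ is $(1-c+2c^2+O(\delta))$-bounded.

First let $s$ be a boundary of a tier of the middle. The fast columns are the same in $W$ as at the end of Phase~2, so by Lemmas~\ref{lem:potential} and~\ref{lem:schedule} they are $(1-c+O(\delta))$-bounded. If $s$ is settled in a column of height $k$, then $D(s)=|s-k|\le\max\{s,1-s\}\le 1-c+O(1/n)$. Thus every fast column of $W$ has $D(s)\le1-c+O(\delta)$, whether or not $s$ is settled. Every other column has $D(s)\le1$.

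Since $\rho$ is a spray, fast columns occupy at least a $1-2c-O(\delta)$ fraction of each stripe. By $(\ast)$, every column of $W'$ satisfies
\begin{equation}\label{eq:disorder}
D(s)\le(1-2c)(1-c)+2c+O(\delta)=1-c+2c^2+O(\delta).
\end{equation}
The function $D$ is $1$-Lipschitz, so \eqref{eq:disorder} holds at all cuts in the middle.

Now let $s$ be an unsettled cut in the top margin of a column of $W'$. There is a one above $s$, and this part of the column is sorted. Hence all sites between the lower boundary $s_0$ of the margin and $s$ hold ones. It follows that $D(s)\le D(s_0)$, so \eqref{eq:disorder} holds at $s$. Symmetrically, if $s$ is an unsettled cut in the bottom margin, then all sites between $s$ and the upper boundary of that margin hold zeros, and \eqref{eq:disorder} holds again.

\paragraph{The heights are nearly equal.}
The identity $\int_0^1e=0$ holds because the number of ones is conserved. By $(\ast)$, it remains to estimate the average height of each stripe in $W$.

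Let $W^*$ be the configuration obtained from the output of Phase~2 by applying $\rho\sigma^{-1}$ in \emph{all} rows. Each stripe of $W^*$ receives a $\delta+O(\delta^2)$ fraction of its columns from each original stripe. After Phase~1, the columns of one original stripe have equal heights up to $O(\delta^2)$, and Phase~2 does not change the height of any column. So every stripe of $W^*$ has average height $\theta+O(\delta)$.

The configurations $W$ and $W^*$ differ only in the margin parts of the long columns. Hence $e=O(\delta)$ outside the zones. We treat $Z^+$; the argument for $Z^-$ is the same.

Long columns perform no comparisons in Phase~2. A long column from stripe $i$ therefore has $\mu_i+O(\delta^2)$ ones in the margins, where $\mu_i\in[0,2c]$ depends only on $i$. Let $\bar\mu$ be the mean of $\mu_i$ over the stripes of $Z^-$.

Positions of long columns make up a $c+O(\delta)$ fraction of each stripe $j$ of $Z^+$. In $W^*$ their margin parts contribute $c\bar\mu+O(\delta)$ to the average height of the stripe. In $W$ they contribute $c\alpha_j+O(\delta)$, for some $\alpha_j\in[0,2c]$. The totals over the zone are equal, so the mean $\bar\alpha$ of the $\alpha_j$ is $\bar\mu+O(\delta)$. On stripe $j$ we thus have
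\[
e=c(\alpha_j-\bar\alpha)+O(\delta),
\]
which gives the first bound in \eqref{eq:errors}.

For the second bound, split the stripes of the zone into an initial fraction $\lambda$ and the rest. Let $\alpha'$ and $\alpha''$ be the means of $\alpha_j$ over the two parts. Up to $O(\delta)$, the integral of $e$ over the initial part is
\[
\lambda c\cdot c(\alpha'-\bar\alpha)=c^2\lambda(1-\lambda)(\alpha'-\alpha'').
\]
This has absolute value at most $c^2\cdot\frac14\cdot2c=c^3/2$. The integral of $e$ over a whole zone is $O(\delta)$, as is its integral over any part of one stripe. The second bound follows. \qed

\subsection{A Potential for Odd--Even Sort}\label{sec:potential}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
The difference $D(s)-D(s-1)$ is $+1$ if position $s$ holds a zero and $-1$ if it holds a one. A comparator on positions $s,s+1$ can change only $D(s)$. Checking the four patterns $00$, $01$, $10$ and $11$ shows that the new value is always
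\begin{equation}\label{eq:recursion}
\max\{D(s-1),D(s+1)\}-1 .
\end{equation}

Say that the cut $s$ \emph{obeys} $B$ if $D(s)\le\max\{|s-k|,B\}$. A word is $B$-bounded exactly when all cuts obey $B$. The cuts $0$ and $\ell$ are settled, so they obey every $B$. If $s-1$ and $s+1$ obey $B$, then $s$ obeys $B-1$ after the comparator; this follows from \eqref{eq:recursion} and the inequality $|s\pm1-k|-1\le|s-k|$.

Consecutive steps act on cuts of opposite parity. By induction, after step $t$ the cuts acted on in that step obey $A-t$, and all other cuts obey $A-t+1$. This proves the first claim. If $t\ge A-|s-k|$, then $D(s)\le|s-k|+1$, so $s$ is settled. Taking $s=k$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Give the item at $p$ the key $-\sigma(p)$, and run odd--even sort for $A$ steps. For each $k$, consider the word with a one at $p$ exactly when $\sigma(p)\le k$. It has $P(s)=U(s,k)$ and $Q(s)=V(s,k)$, so it is $A$-bounded and becomes sorted. Since this holds for every $k$, the keys become sorted, and the exchanges made realize $\sigma$.

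Two items are exchanged once if they form an inversion of $\sigma$, and never otherwise. The number of inversions involving $p$ is $(U+V)(p,\sigma(p))$.
\end{proof}

\section{Upper Bound: Sorting into Bricks}\label{sec:bricks}

In this section we finish the sort and deduce Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:bricks}
There are an indexing of $M_n$ and a network running in time $1+6h+c^3/h+o(1)$ that sorts every configuration satisfying the conclusion of Theorem~\ref{thm:columns}.
\end{theorem}

\subsection{Indexing}\label{sec:indexing}

Divide the mesh into $K=1/h$ horizontal \emph{bands} of $hm$ tiers each, numbered from the bottom. Odd bands are directed from left to right, and even bands from right to left. The \emph{midline} is the boundary between stripes $m/2$ and $m/2+1$. It cuts band $j$ into a first half $F_j$ and a second half $S_j$, named according to the direction of the band. Then $S_j$ lies directly below $F_{j+1}$. The \emph{bricks} are the rectangles
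\[
R_0=F_1,\qquad R_j=S_j\cup F_{j+1}\quad(1\le j<K),\qquad R_K=S_K .
\]
Up to rounding, each has width $\frac12$ and height at most $2h$.

\begin{dfn}
Let $q=\lceil n^{5/6}\rceil$. Cut a rectangle into vertical \emph{ribbons}, each having between $q$ and $2q$ columns, and number them from one side of the rectangle to the other. The associated \emph{ribbon order} lists the ribbons in turn. It lists each ribbon row by row, upward in odd ribbons and downward in even ribbons.
\end{dfn}

Our indexing lists $R_0,R_1,\dots,R_K$ in turn, and uses a ribbon order inside each brick.

\subsection{Subroutines}\label{sec:subroutines}

In this subsection the heights $H\le1$ and widths $X\le1$ of rectangles are positive constants, up to rounding.

\begin{lemma}[Mixing]\label{lem:mix}
Let $R$ be a rectangle of height $H$ that is a union of cells. There is a network on $R$, running in time $H+o(1)$, with the following property. For every interval of columns, each output row has the same number of ones in that interval as the average input row, up to an error $O(\delta)$.
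\end{lemma}

\begin{proof}
Row-balance the cells, permute the rows of $R$ by a spray, and row-balance the cells again. By Lemma~\ref{lem:path} this takes time $H+o(1)$.

We count individual sites. Fix a stripe, and let $R$ have $r\le m$ tiers. After the first balancing, each row of tier $i$ has $\kappa_i+O(1)$ ones in the stripe, for some $\kappa_i=O(\delta n)$. Let $\bar\kappa$ be the mean of the $\kappa_i$. After the spray, each cell of the stripe holds
\[
\sum_{i=1}^r\bigl(\delta n/r+O(1)\bigr)\bigl(\kappa_i+O(1)\bigr)=\delta n\,\bigl(\bar\kappa+O(r)\bigr)
\]
ones. So each output row has $\bar\kappa+O(m)$ ones in the stripe, while the average input row has $\bar\kappa+O(1)$. An interval of columns consists of at most $m$ whole stripes and two partial ones. The total error is $O(m^2+\delta n)=O(\delta n)$ sites.
\end{proof}

\begin{lemma}[Finishing]\label{lem:finish}
Let $R$ be a rectangle of height $H$ with a ribbon order. There is a network on $R$, running in time $H+o(1)$, that sorts every input of the following form. Read in the direction of the ribbon order, the input consists of full columns, then an interval $J$ of arbitrary columns, then empty columns; and either $J$ lies in one ribbon or $J$ has $O(n^{2/3})$ columns.
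\end{lemma}

\begin{proof}
We first sort each ribbon. Cut it into blocks having between $q$ and $2q$ rows, and column-balance each block. There are at most $n^{1/6}$ blocks, so the numbers of ones in the columns of the ribbon now differ by at most $n^{1/6}$. Sort these columns in the direction of the ribbon, which takes time $H+o(1)$.

The ribbon now consists of full rows, then at most $n^{1/6}$ mixed rows, then empty rows. The mixed rows lie in two adjacent blocks. Sort the pairs of blocks $(1,2),(3,4),\dots$ and then the pairs $(2,3),(4,5),\dots$, always into the ribbon order. This sorts the ribbon. By Fact~\ref{fact:local}, all the operations on blocks take time $o(1)$.

Next let $r=\lceil n^{9/10}\rceil$. For each $i$, the last $r$ rows of ribbon $i$ and the first $r$ rows of ribbon $i+1$ form a rectangle that is an interval of the ribbon order. These rectangles are disjoint. Sort each of them into the ribbon order, in time $o(1)$.

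If $J$ lies in one ribbon, then $R$ was sorted before this last operation, and it remains so. Otherwise $J$ meets exactly two ribbons, $i$ and $i+1$. The first contains $O(n^{5/3})$ zeros and the second contains $O(n^{5/3})$ ones. Once the ribbons are sorted, these keys lie in the last $O(n^{5/6})$ rows of ribbon $i$ and the first $O(n^{5/6})$ rows of ribbon $i+1$. The last operation therefore sorts $R$.
\end{proof}

\begin{corollary}[cf.~\cite{SS86}]\label{cor:rectangle}
A rectangle of width $X$ and height $H$ that is a union of cells can be sorted into a ribbon order in time $X+2H+o(1)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mix}, and sort each row in the direction of the ribbon order. The numbers of ones in the rows differ by $O(\delta n)=O(n^{2/3})$, so Lemma~\ref{lem:finish} completes the sort.
\end{proof}

\subsection{Brick Network}\label{sec:bricknetwork}

The network for Theorem~\ref{thm:bricks} has four further phases.

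\begin{description}
\item[Phase 5.] Apply Lemma~\ref{lem:mix} to every band.

\item[Phase 6.] Run odd--even sort on every row, in the direction of its band, for time $\frac12+c^3/h+O(\delta)$.

\item[Phase 7.] In every band $j$, take two ribbons of $q$ columns each, one on either side of the midline and adjacent to it. Put the ribbon in $F_j$ first, and apply the network of Lemma~\ref{lem:finish} to their union.

\item[Phase 8.] Sort every brick by Corollary~\ref{cor:rectangle}.
\end{description}

The total time is
\[
h+\Bigl(\frac12+\frac{c^3}{h}\Bigr)+h+\Bigl(\frac12+4h\Bigr)+o(1)=1+6h+\frac{c^3}{h}+o(1).
\]

\subsection{Proof of Theorem~\ref{thm:bricks}}\label{sec:brickproof}

Since $2c^2/h=1000/2048<0.489$, the first bound in \eqref{eq:errors} gives
\begin{equation}\label{eq:small}
|e(x)|\le0.489\,h
\end{equation}
for large $n$. Put $\phi_j=\theta/h-(j-1)$. Before Phase~5, the fraction of ones in the part of column $\lceil xn\rceil$ that lies in band $j$ is, up to $O(1/n)$,
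\[
g_j(x)=\min\bigl\{1,\ \max\{0,\ \phi_j+e(x)/h\}\bigr\}.
\]
Let $k_j=\int_0^1g_j$. Phases 5--7 move no keys between bands, so band $j$ has density $k_j+O(1/n)$ throughout these phases.

\begin{lemma}\label{lem:halves}
After Phase 7, for every $j$, either $F_j$ is full or $S_j$ is empty.
\end{lemma}

\begin{proof}
Because $\int_0^1e=0$, the bounds \eqref{eq:errors} are invariant under left--right reflection. So we may assume that band $j$ is directed from left to right. Write $g=g_j$ and $k=k_j$. After Phase~5, each row of the band has $k+O(\delta)$ ones. Up to $O(\delta)$, its disorder at $s$ is
\[
\int_0^s(1-g)+\int_s^1g\;=\;k+\int_0^s(1-2g)\;=\;1-k+\int_s^1(2g-1).
\]
By \eqref{eq:small}, the function $\frac12+e/h$ takes values in $[0,1]$. If $\phi_j\ge\frac12$, then $g\ge\frac12+e/h$, so \eqref{eq:errors} gives
\[
\int_0^s(1-2g)\le-\frac2h\int_0^se\le\frac{c^3}{h}+O(\delta).
\]
If $\phi_j\le\frac12$, then $g\le\frac12+e/h$, and likewise $\int_s^1(2g-1)\le c^3/h+O(\delta)$. In both cases every row is $A$-bounded, where
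\[
A=\max\{k,1-k\}+\frac{c^3}{h}+O(\delta)=\frac12+\Bigl|k-\frac12\Bigr|+\frac{c^3}{h}+O(\delta).
\]
By Lemma~\ref{lem:potential}, Phase~6 settles the cut at the midline in every row.

If every row has at least as many ones as there are columns in $F_j$, then $F_j$ is now full. If every row has at most that many, then $S_j$ is now empty. In either case the input to Phase~7 satisfies the hypothesis of Lemma~\ref{lem:finish}, with $J$ a single ribbon. So Phase~7 sorts the two ribbons, and the conclusion persists.

Otherwise $|k-\frac12|=O(\delta)$, so $A=\frac12+c^3/h+O(\delta)$ and Phase~6 sorts every row completely. Outside an interval of $O(n^{2/3})$ columns around the midline, $F_j$ is then full and $S_j$ is empty. Phase~7 sorts the two ribbons, by Lemma~\ref{lem:finish}. Afterwards the first ribbon is full or the second is empty, as required.
\end{proof}

We claim that after Phase~7 there is a brick such that all earlier bricks are full and all later bricks are empty. Phase~8 then sorts the mesh.

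Suppose first that $|\theta-jh|\le0.49h$ for some $j$ with $1\le j<K$. By \eqref{eq:small}, all bands below band $j$ are full, and all bands above band $j+1$ are empty. Moreover $\phi_j\ge0.51$ and $\phi_{j+1}\le0.49$. Using \eqref{eq:small} again,
\[
g_j\ge0.51+e/h,\qquad g_{j+1}\le0.49+e/h .
\]
Integrating gives $k_j\ge0.51$ and $k_{j+1}\le0.49$. So $S_j$ cannot be empty, and $F_{j+1}$ cannot be full. By Lemma~\ref{lem:halves}, $F_j$ is full and $S_{j+1}$ is empty. The claim holds with the brick $R_j$.

If there is no such $j$, then by \eqref{eq:small} there is a single band $j$ such that all lower bands are full and all higher bands are empty. If $F_j$ is full, the claim holds with $R_j$. If $S_j$ is empty, it holds with $R_{j-1}$. By Lemma~\ref{lem:halves}, one of these cases occurs. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Run the network of Theorem~\ref{thm:columns} and then that of Theorem~\ref{thm:bricks}. The combined network sorts every zero--one input, and hence every input. Its depth is $(T+o(1))n$, where
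\[
T=3-c+2c^2+6h+\frac{c^3}{h}
=3-\frac1{64}+\frac1{2048}+\frac6{1000}+\frac{1000}{262144}<2.9947 .
\]
This proves part~1. Part~2 follows from $\rt(M_n)\le\st(M_n)$.

For part~3 we use the inequality $\rt(G\mathbin{\square}G')\le2\rt(G)+\rt(G')$ for Cartesian products of connected graphs~\cite[Theorem~4]{ACG94}. Start from $G'=M_n$ and apply it $d-2$ times, with $G$ the path on $n$ vertices. Since the path has routing number at most $n$, we obtain the bound $2(d-2)n+2.995n=(2d-1.005)n$. \qed

\section{Conclusion and Open Questions}\label{sec:open}

We have shown that the $3n$ lower bound for sorting with one key per processor comes from the choice of indexing and is not a limit of the mesh. We have also shown that three-pass routing is not asymptotically optimal.

\textbf{The optimal constant for sorting.} The coefficient of $n$ in $\st(M_n)$ lies between $2.27$ and $2.995$. Our network uses little of the available slack: a typical column is idle for about $n/2$ steps of Phase~2, while our analysis credits it with only $n/64$. What limits $c$ is the cost of absorbing the errors from the corners. Can the vertical operations of Phases 5, 7 and 8 also be overlapped with horizontal ones?

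\textbf{Routing in the time of the diameter.} For routing we know of no lower bound with a coefficient larger than $2$. Is $\rt(M_n)=(2+o(1))n$? Our bound is obtained by sorting, so it makes no use of advance knowledge of the permutation.

\textbf{Sorting in higher dimensions.} The improvement for routing passes to every dimension through the product inequality. We have not proved the analogous statement for sorting. It seems to require an indexing in which consecutive ranks are always close together, and the jumps between our bricks violate this condition.

\end{document}
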